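\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rup}[1]{\lceil{#1}\rceil}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}

\begin{document}

\title{Log-pluricanonical sheaves over non-reduced bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
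For locally stable families over any Noetherian base of characteristic 0, we show that flatness and base change for a log-pluricanonical sheaf are decided in codimension 2, provided each boundary coefficient is standard or at least $\frac56$. No further coefficient can be allowed.
\end{abstract}

\maketitle

Let $f:(X,\Delta)\to S$ be a locally stable morphism in characteristic 0. In order to use the log-pluricanonical sheaves $\omega_{X/S}^{[m]}(\rdown{m\Delta})$ in moduli theory, one needs them to be flat over $S$ and to commute with base change. Koll\'ar proved this when $S$ is reduced, the generic fibers are normal and $\coeff\Delta\subset[\frac12,1]$ \cite[Thm.1]{lpg1}. In \cite{lpg2} he removed normality for families of surfaces, and in all dimensions for the {\it standard} coefficients $\frac12,\frac23,\frac34,\dots,1$.

Over non-reduced bases the statement already fails for deformations of quotient surface singularities with $\Delta=0$ \cite{AK}. Some condition must therefore be imposed at the codimension 2 points of the fibers, where the singularities are classified. The best one can hope for is that nothing more is needed. For standard coefficients this is a theorem of Koll\'ar and Kov\'acs \cite{KK}. We extend it to the set
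$$
\Lambda:=\bigl\{\tfrac12,\tfrac23,\tfrac34,\tfrac45\bigr\}\cup\bigl[\tfrac56,1\bigr].
$$

\begin{thm}\label{main.thm}
Let $S$ be a Noetherian scheme over $\q$ and $f:(X,\Delta)\to S$ a locally stable morphism with $\coeff\Delta\subset\Lambda$. Fix $m\in\z$ and $D\subset\rdown{\Delta}$, and set
$$
F:=\omega_{X/S}^{[m]}\bigl(\rdown{m\Delta}-D\bigr).
$$
Let $U\subset X$ be an open set such that $X_s\setminus U$ has codimension $\geq3$ in $X_s$ for every $s\in S$. If $F|_U$ is flat over $S$ and commutes with base change, then the same holds for $F$.
\end{thm}

The base need not be reduced and none of the fibers has to be normal. Our conventions, including the one for rounding down, are in Definition~\ref{fam.defn}.

The reduced case suggests that $\Lambda$ could be replaced by $[\frac12,1]$. In fact not a single number can be added to it.

\begin{thm}\label{sharp.thm}
Let $a\in(0,1)\setminus\Lambda$. For infinitely many $m>0$ there are $b\in[1-\frac1m,1)$ and a locally stable morphism
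$$
(X,\Delta=aD_1+bD_2)\to S=\spec\C[\varepsilon]/(\varepsilon^2)
$$
such that
\begin{enumerate}
\item the fiber is a klt pair whose underlying variety is smooth in codimension 2,
\item $D_1$, $D_2$ and $D_1+D_2$ are flat over $S$ with reduced fibers, but
\item $\omega_{X/S}^{[m]}(\rdown{m\Delta})$ does not commute with base change.
\end{enumerate}
\end{thm}

By (1--2), the sheaf in (3) is invertible outside codimension 3. Thus, among the coefficient sets that contain some interval $(1-\epsilon,1)$, the set $\Lambda$ is the largest one for which Theorem~\ref{main.thm} holds.

Section~\ref{sec.var} states the depth estimate behind Theorem~\ref{main.thm} and its consequences for coefficients $\geq\frac12$. Section~\ref{sec.fam} fixes the conventions for families. The depth estimate is proved for normal pairs in Section~\ref{sec.lc} and for slc pairs in Section~\ref{sec.slc}. We return to families in Section~\ref{sec.def}, and Theorem~\ref{sharp.thm} is proved in Section~\ref{sec.ex}.

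\section{Consequences and variants}\label{sec.var}

Sometimes the hypothesis on $F|_U$ costs nothing.

\begin{cor}
Let $f:(X,\Delta=\sum a_iD_i)\to S$ be locally stable with $a_i\in\Lambda$. If the fibers are smooth in codimension 2 and the $D_i$ are Cartier on the smooth locus of $f$, then every $\omega_{X/S}^{[m]}(\rdown{m\Delta})$ is flat over $S$ and commutes with base change. \qed
\end{cor}

Most of the work goes into a statement about a single pair. As in \cite{logcent}, a point $x$ is a {\it log center} if some divisor with center $\overline{\{x\}}$ has negative discrepancy.

\begin{prop}\label{depth.prop}
Let $(X,\Delta)$ be an slc pair over a field of characteristic 0, $m\in\z$, $D\subset\rdown{\Delta}$ and $x\in X$ a point of codimension $\geq3$. Then
$$
\depth_x\omega_X^{[m]}\bigl(\rdown{m\Delta}-D\bigr)\geq3
$$
in each of the following cases.
\begin{enumerate}
\item $\coeff\Delta\subset\Lambda$ and $x$ lies on a component of $\Delta$ whose coefficient $a$ satisfies $\{ma\}>a$.
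\item $\coeff\Delta\subset\Lambda$ and $x$ is not an lc center.
\item $\coeff\Delta\subset[\frac12,1]$ and $x$ is not a log center.
\end{enumerate}
\end{prop}

It is essential for us that $x$ may be an lc center in (1). Koll\'ar asked whether (2) holds for $\coeff\Delta\subset[\frac23,1]$ \cite[Ques.9]{lpg1}. Example~\ref{main.exmp} shows that it does not, and that $\frac56$ is the correct bound. Part (3) gives the following results in the range $[\frac12,1]$.

\begin{thm}\label{half.thm}
Let $f$ and $F$ be as in Theorem~\ref{main.thm}, but assume only that $\coeff\Delta\subset[\frac12,1]$.
\begin{enumerate}
\item Theorem~\ref{main.thm} remains true if $U$ also contains the generic points of the log centers of all the fibers.
\item If $S$ is reduced, then $F$ is flat over $S$ and commutes with base change.
\end{enumerate}
\end{thm}

Thus, as a by-product, normality can be dropped from \cite[Thms.1 and 6]{lpg1}, as expected in \cite[Ques.8]{lpg1}.

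\begin{say}[Method of proof]
Over an Artin base, the obstruction to lifting a section of the sheaf $F_0$ on the fiber lies in $H^2_x(F_0)$ for some point $x$ of codimension $\geq3$. There are two cases.

If $\{m\Delta\}\leq\Delta$ near $x$, then $F_0$ is a summand of the dualizing sheaf of a finite cover, and Hodge theory kills the obstruction. This is an adaptation of the method of \cite{KK} to one value of $m$. (That paper imposes the condition on $U$ for all $m$ at once. In return it does not assume that $K_{X/S}+\Delta$ is $\q$-Cartier outside $U$.)

The other case occurs only for non-standard coefficients, and here we show that the whole group $H^2_x(F_0)$ is zero. On the normalization we use the MMP, as in \cite{logcent, lpg1}, to reduce to a question about surfaces. There $\frac56$ enters as the lc threshold of a cusp, just as it does in \cite{logcent}. Such modifications can not always be glued \cite[Exmp.22]{lpg1}. Instead we glue sections, one lc center at a time, by averaging.
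\end{say}

\section{Comments on families of pairs}\label{sec.fam}

\begin{defn}\label{fam.defn}
Let $S$ be a Noetherian $\q$-scheme and $f:X\to S$ a flat morphism of finite type and pure relative dimension, with demi-normal fibers. An open set $j:V\hookrightarrow X$ is {\it large} if its complement has codimension $\geq2$ in every fiber. We consider sums $\Delta=\sum a_iD_i$ with $a_i\in(0,1]$. We require that, on some large $V$, the fibers have only double normal crossings and each $D_i$ is an effective relative Cartier divisor contained in the smooth locus of $f$. The sheaves
$$
\omega_{X/S}^{[m]}\bigl(\textstyle\sum m_iD_i\bigr):=j_*\,\omega_{V/S}^{m}\bigl(\sum m_iD_i|_V\bigr)
$$
are coherent. Such a sheaf {\it commutes with base change} if its pull-back by any $T\to S$ maps isomorphically to the corresponding sheaf of $X_T\to T$.

The morphism is {\it locally stable} if the fibers $(X_s,\Delta_s)$ are slc and $K_{X/S}+\Delta$ is $\R$-Cartier. The latter means that, locally on $X$, it is a real linear combination of integral classes $rK_{X/S}+\sum r_iD_i$ whose sheaves are invertible.

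Following \cite[(13.3--5)]{lpg1}, in a family we set $\rdown{m\Delta}:=\sum\rdown{ma_i}D_i$ and $\coeff\Delta:=\{a_i\}$. We write $D\subset\rdown{\Delta}$ if $D$ is the sum of some of the $D_i$ with $a_i=1$. If all $a_i\geq\frac12$, a prime divisor can be repeated in $\sum D_{i,s}$ only by occurring twice with coefficient $\frac12$. Hence the sheaf on $X_s$ that corresponds to $F$ has the form $\omega_{X_s}^{[m]}(\rdown{m\Delta_s}-D')$, with the usual rounding and some $D'\subset\rdown{\Delta_s}$.
\end{defn}

The next criterion belongs to the theory of hulls \cite[Chap.9]{modbook}.

\begin{lem}\label{artin.lem}
Let $L$ be a line bundle on a large open set $V$. For $s\in S$ put $A_k:=\o_{S,s}/\mathfrak m_s^k$. If all the maps $j_*(L\otimes A_{k+1})\to j_*(L\otimes A_k)$ are onto, then $j_*L$ is flat over $S$ and commutes with base change.
\end{lem}

Proof. We may assume that $(s,S)$ is local and $X$ is affine. Let $R$ be the $\mathfrak m_s$-adic completion of $\o(X)$ and $M_k:=H^0(V,L\otimes A_k)$. The kernel of $M_{k+1}\to M_k$ is $M_1\otimes\mathfrak m_s^k/\mathfrak m_s^{k+1}$, and by surjectivity it equals $\mathfrak m_s^kM_{k+1}$. So $M:=\varprojlim M_k$ is a finite $R$-module, flat over $S$, with closed fiber $M_1$.

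The map $H^0(V,L)\otimes R\to M$ is an isomorphism along $V_s$, hence on an open set $V^*$ with $V_s\subset V^*\subset V_R$. Both $R$ and $M$ have depth $\geq2$ along the complement of $V^*$, since this holds on the closed fiber. Therefore
$$
M=H^0(V^*,L_R)=H^0(V_R,L_R)=H^0(V,L)\otimes R.
$$
Thus $j_*L$ is flat with torsion free, $S_2$ fibers. These properties survive base change, and they force a sheaf to be the push-forward of its restriction to $V$. \qed

\begin{say}[Two reductions]\label{red.say}
Fix $m$ and a point $x$ of a pair over a field, or of a family over an Artin local ring $A$.

(\ref{red.say}.1) We may assume that $x$ is closed and that the residue field is $\C$. Indeed, map a neighborhood of $x$ to $\A^d_A$ so that $\overline{\{x\}}$ is dominant and generically finite, and take the generic fiber. Then apply the Lefschetz principle to a coefficient field.

(\ref{red.say}.2) We may assume that the $a_i$ are rational. To see this, move $(a_i)$ to a nearby rational point of the smallest rational affine subspace that contains it. A small move preserves any given finite set of rational linear equations and inequalities. The value of $\rdown{m\Delta}$, the $\R$-Cartier property near $x$, and all our conditions on coefficients and discrepancies are of this form.
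\end{say}

\section{Modifications of lc pairs}\label{sec.lc}

In this section $(X,\Delta)$ is a quasi-projective, normal, lc pair over $\C$ with rational coefficients $\geq\frac12$. We fix $m$ and put
$$
G:=m(K_X+\Delta),\qquad L:=\o_X(\rdown{G}).
$$
For a proper birational morphism $\pi:Y\to X$ with $Y$ normal, write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$, $B_Y:=\rdown{\pi^*G}$ and $L_Y:=\o_Y(B_Y)$. Then $\pi_*L_Y=L$ and $B_Y\sim_{\q,\pi}-\{m\Delta_Y\}$.

\begin{say}[Tools from the MMP]\label{mmp.say}
\ 

(\ref{mmp.say}.1) There is a projective $\pi:Y\to X$ such that $(Y,\Delta_Y)$ is $\q$-factorial and dlt and all exceptional divisors have coefficient 1. We may in addition extract one given divisor of negative discrepancy. Such a $Y$ is obtained from any high enough log resolution by an MMP, and this MMP is an isomorphism at the generic points of the lc centers of $(Y,\Delta_Y)$. See \cite[Sec.1.4]{singbook}.

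(\ref{mmp.say}.2) Let $P\geq0$ be a $\q$-divisor supported in $\supp\Delta_Y$ and $0<\epsilon\ll1$. By \cite[1.1]{Bir} or \cite[1.6]{HX}, a $(K_Y+\Delta_Y-\epsilon P)$-MMP over $X$ ends with a $\q$-factorial model $\pi':Y'\to X$ such that $(Y',\Delta_{Y'}-\epsilon P')$ is dlt and $-P'$ is $\pi'$-semi-ample. As shown in \cite{logcent},
$$
\supp P'=(\pi')^{-1}\bigl(\pi(\supp P)\bigr).
$$
Nothing changes over the complement of $\pi(\supp P)$. So the lc centers of $(Y',\Delta_{Y'}-\epsilon P')$ are the transforms of those lc centers of $(Y,\Delta_Y)$ that do not map into $\pi(\supp P)$. Since $Y'$ is $\q$-factorial and klt, all divisorial sheaves on it are CM \cite[5.25]{KM}.

(\ref{mmp.say}.3) Let $(Y,\Gamma)$ be $\q$-factorial and dlt, $\pi:Y\to X$ projective and birational, and $B$ a $\z$-divisor such that $B-K_Y-\Gamma$ is $\pi$-semi-ample. Then every associated point of $R^1\pi_*\o_Y(B)$ is the generic point of the image of an lc center of $(Y,\Gamma)$.

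For snc pairs this is the Ambro--Fujino theorem \cite[3.2]{Amb}, \cite[3.16.3]{Fuj}. In general take a log resolution $g:Y_1\to Y$ whose exceptional divisors have discrepancy $>-1$, and write $K_{Y_1}+\Gamma_1=g^*(K_Y+\Gamma)$. The snc case applies to $B_1:=\rup{g^*B-\Gamma_1^{<1}}$. Since $g_*\o(B_1)=\o(B)$, our sheaf injects into $R^1(\pi g)_*\o(B_1)$.
\end{say}

\begin{say}[The different]\label{diff.say}
Let $(Y,T+\sum a_iD_i)$ be lc with $Y$ $\q$-factorial and $T$ reduced, and let $y\in T$ have codimension 2 in $Y$. We recall \cite[3.45 and 4.9]{singbook}.

If $(Y,T)$ is not plt at $y$, then no $D_i$ contains $y$ and the different has coefficient 1 over $y$. Otherwise the transversal type of $(Y,T)$ is $(\A^2,\text{axis})/\mu_k$, the action being free outside the origin. Let $e_i$ be the intersection number of the preimages of $T$ and $D_i$ in $\A^2$. Then the coefficient of $y$ in the different is
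$$
1-\tfrac1k\bigl(1-\textstyle\sum e_ia_i\bigr).
\eqno{(\ref{diff.say}.1)}
$$
Here $\sum e_ia_i\leq1$, with equality iff $y$ is an lc center. So, if all $a_i\geq\frac12$, then either $\sum e_i\leq1$, or $\sum e_i=2$ and the $a_i$ involved equal $\frac12$.
\end{say}

\begin{defn}
A divisor $E$ over $X$ is {\it special} if $b:=-a(E,X,\Delta)$ satisfies
$$
\tfrac56<b<1\quad\text{and}\quad mb\notin\z.
$$
A closed point is {\it special} if it lies on the center of a special divisor. This is an \'etale local property.

If $a$ is standard then $\{ma\}\leq a$. Hence a divisor whose coefficient $a\in\Lambda$ satisfies $\{ma\}>a$ is special.
\end{defn}

\begin{lem}\label{adj.lem}
Let $C$ be the normalization of a component $T$ of $\rdown{\Delta}$, with different $\Delta_C$. Let $c\in C$ be a closed point with image $x\in X$. Then $x$ is special for $(X,\Delta)$ iff $c$ is special for $(C,\Delta_C)$.
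\end{lem}

Proof. Let $E_C$ be a special divisor whose center contains $c$. Take a log resolution $Y\to X$ such that $E_C$ is a divisor on the transform $T_Y$ of $T$. Then $E_C$ is a component of $E\cap T_Y$ for a component $E$ of $\Delta_Y$ with the same coefficient. So $x$ is special.

Conversely, let $E$ be a special divisor, with coefficient $b$, whose center contains $x$. After an \'etale base change we may assume that $c$ is the only point of $C$ over $x$. Extract $E$ as in (\ref{mmp.say}.1) and run (\ref{mmp.say}.2) with $P=T_Y$.

At some stage the transforms of $E$ and $T$ meet over $x$. Indeed, if $E$ is never contracted, this happens on $Y'$, where the transform of $T$ contains the whole fiber. If a step contracts $E$, then it contracts a curve in $E$ that lies over $x$, and this curve has positive intersection with the transform of $T$.

On that model the intersection has a component of codimension 2 whose image contains $x$. It is a divisor over $C$ whose center contains $c$. By (\ref{diff.say}.1) its coefficient $b'$ satisfies $k(1-b')=1-b$, so it is special. \qed

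\medskip

The next lemma is a form of the well known gap between $\frac56$ and $1$ among the lc thresholds on surfaces.

\begin{lem}\label{surf.lem}
Assume that $(x\in X)$ is a klt surface germ, $\coeff\Delta\subset\Lambda$ and some component of $\Delta$ through $x$ has coefficient in $(\frac56,1)$. Then $(X,\{m\Delta\})$ is klt.
\end{lem}

Proof. Let $\Delta^+$ be obtained by raising all coefficients in $(\frac56,1)$ to 1. Then $\{m\Delta\}\leq\Delta^+-\epsilon\rdown{\Delta^+}$ for small $\epsilon>0$, and $x\in\rdown{\Delta^+}$. So it is enough to show that $(X,\Delta^+)$ is lc.

If it is not, let $t\in[0,1)$ be maximal such that $\Delta_t:=\Delta+t(\Delta^+-\Delta)$ is lc. Extract a single exceptional curve of discrepancy $-1$ for $\Delta_t$. It is rational, so the different on it has degree 2. By (\ref{diff.say}) the coefficients of this different are in $\Lambda$, and at least one of them is in $(\frac56,1)$. The sum of the others is therefore in $(1,\frac76)$. But no sum of elements of $\Lambda$ lies strictly between $\frac12+\frac12$ and $\frac12+\frac23$. \qed

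\medskip

We pass between depth and higher direct images as in \cite{Ale, locKV}.

\begin{lem}\label{dual.lem}
Let $g:Y\to X$ be a log resolution and $x\in X$ a point of codimension $c$.
\begin{enumerate}
\item If $c\geq3$ then $H^0_x(R^1g_*L_Y)\cong H^2_x(L)$.
\item If $c=2$ and $(X,\{m\Delta\})$ is klt at $x$, then $H^0_x(R^1g_*L_Y)=0$.
\end{enumerate}
\end{lem}

Proof. By Kawamata--Viehweg vanishing, $R^ig_*\o_Y(K_Y+\rup{-g^*G})=0$ for $i>0$. Local duality then gives $H^i_x(Rg_*L_Y)=0$ for $i<c$. So we have an exact sequence
$$
0\to H^0_x(R^1g_*L_Y)\to H^2_x(L)\to H^2_x(Rg_*L_Y),
$$
and (1) follows. In case (2) write $K_Y+\Gamma=g^*(K_X+\{m\Delta\})$ near $x$ and set $B^+:=\rup{g^*G-\Gamma}$. The coefficients of $\Gamma$ are $<1$, so $B^+-B_Y$ is effective, and it is exceptional. Vanishing gives $Rg_*\o_Y(B^+)=L$. Thus $L\to Rg_*L_Y$ has a left inverse and the last arrow above is injective. \qed

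\begin{prop}\label{normal.prop}
Let $x\in X$ be a closed point and $\dim X\geq3$. Assume that
\begin{enumerate}
\item either $\coeff\Delta\subset\Lambda$ and $x$ is special,
\item or $x$ is not a log center.
\end{enumerate}
Then $H^2_x(L)=0$.
\end{prop}

Proof. Take $\pi:Y\to X$ as in (\ref{mmp.say}.1). In case (1) we also extract a special divisor whose center contains $x$, and let $P$ be the part of $\{m\Delta_Y\}$ supported on special divisors. In case (2) let $P:=\{m\Delta_Y\}$. Apply (\ref{mmp.say}.2) to get $\pi':Y'\to X$, and set
$$
\Gamma:=\Delta_{Y'}-\epsilon P'-\bigl(\{m\Delta_{Y'}\}-P'\bigr).
$$
Then $\Gamma\geq0$, the pair $(Y',\Gamma)$ is dlt and
$$
B_{Y'}-K_{Y'}-\Gamma\sim_{\q,\pi'}-(1-\epsilon)P'
$$
is $\pi'$-semi-ample. No lc center of $(Y',\Gamma)$ maps to $x$. In case (1) this is because $x\in\pi(\supp P)$, and in case (2) because $x$ is not an lc center. By (\ref{mmp.say}.3),
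$$
H^0_x(R^1\pi'_*L_{Y'})=0.
\eqno{(\ref{normal.prop}.3)}
$$

Let $g:Y''\to Y'$ be a common log resolution of $(Y',\Delta_{Y'})$ and $(X,\Delta)$. We claim that no point $y\in Y'$ over $x$ is an associated point of $R^1g_*L_{Y''}$. This is clear in codimension $\leq 1$. In codimension $\geq3$ it follows from (\ref{dual.lem}.1), since $L_{Y'}$ is CM.

In codimension 2, by (\ref{dual.lem}.2), we need to check that $(Y',\{m\Delta_{Y'}\})$ is klt at $y$. In case (1) we have $y\in\supp P'$, so Lemma~\ref{surf.lem} applies to a general surface section. In case (2) the pair $(Y',\Delta_{Y'})$ is canonical at $y$. By \cite[2.29]{singbook}, either $y\notin\supp\Delta_{Y'}$, or $Y'$ is smooth at $y$ and $\operatorname{mult}_y\Delta_{Y'}\leq1$. In the latter situation $\supp\Delta_{Y'}$ is smooth at $y$, or it has a double point and all coefficients are $\frac12$. Each of these gives a klt pair, proving the claim.

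The claim, (\ref{normal.prop}.3) and the exact sequence
$$
0\to R^1\pi'_*L_{Y'}\to R^1(\pi'g)_*L_{Y''}\to\pi'_*R^1g_*L_{Y''}
$$
give $H^0_x\bigl(R^1(\pi'g)_*L_{Y''}\bigr)=0$. Now use (\ref{dual.lem}.1) on $X$. \qed

\section{Proof of Proposition~\ref{depth.prop}}\label{sec.slc}

We keep the notation of Section~\ref{sec.lc}. In order to restrict sections of $L$ to lc centers, we view them as functions on a cover.

\begin{say}[Eigenfunctions]\label{eigen.say}
Assume that $X$ is affine and $rG=\operatorname{div}(h)$. Let $\tilde X$ be the normalization of $X$ in the algebra $\C(X)[t]/(t^r-h)$. It has a $\mu_r$-action with quotient $X$. A function on a $\mu_r$-scheme is an {\it eigenfunction} if it has the same character as $t$. The map $u\mapsto ut$ identifies the sections of $L$ with the regular eigenfunctions on $\tilde X$.

Let $E$ be a divisor over $X$ with $m\cdot a(E,X,\Delta)\notin\z$. Then $\ord_E(u^rh)$ is not divisible by $r$, so it is not 0. This shows the following.

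\medskip
{\it Claim \ref{eigen.say}.1.} A regular eigenfunction vanishes over $\supp\{m\Delta\}$ and over every special point. \qed
\medskip

For $d<\dim X$ let $Z_d\subset X$ be the union of the lc centers of dimension $\leq d$, and $\tilde Z_d\subset\tilde X$ its reduced preimage.
\end{say}

\begin{lem}\label{ext.lem}
Let $\phi$ be a regular eigenfunction on the normalization of $\tilde Z_d$ that vanishes over $Z_{d-1}$. Then $\phi$ is the pull-back of a regular eigenfunction on $\tilde X$.
\end{lem}

Proof. In (\ref{mmp.say}.1) start with a log resolution on which the preimage of $Z_d$ is a divisor. Then apply (\ref{mmp.say}.2) with $P=\{m\Delta_Y\}$. Let $T$ be the sum of the components of $\rdown{\Delta_{Y'}}$ that map into $Z_d$. By construction, every lc center of $(Y',\Delta_{Y'}-\epsilon P')$ that maps into $Z_d$ is contained in $T$.

Put $B:=B_{Y'}$ and $Q:=\o_{Y'}(B)/\o_{Y'}(B-T)$. Apply (\ref{mmp.say}.3) to $B-T$ and $\Gamma=\Delta_{Y'}-\epsilon P'-T$. It shows that $R^1\pi'_*\o_{Y'}(B-T)$ has no associated point in $Z_d$. Hence
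$$
H^0(X,L)=H^0(Y',\o_{Y'}(B))\to H^0(T,Q)\quad\text{is onto.}
\eqno{(\ref{ext.lem}.1)}
$$

Near the generic point of a component $W$ of $Z_d$, the function $\phi$ is the restriction of a local section $s_W$ of $L$. Define a rational section $\psi$ of $Q$ as follows. On a component of $T$ that dominates a $d$-dimensional $W$ it is the pull-back of $s_W$. On the other components it is 0.

Multiplying $h$ by an $r$th power, we may assume that it is a unit at the generic points of $T$, and write $\psi=ut$. Note that $\phi^r$ descends to a regular function on the normalization of $W$, and that the components of $T$ are normal. So on each of them
$$
u^rh\ \text{is regular and vanishes over}\ Z_{d-1}.
\eqno{(\ref{ext.lem}.2)}
$$

We claim that $\psi\in H^0(T,Q)$. Since $Q$ is CM, it is enough to check this at a codimension 1 point $y$ of $T$. It is clear if $y$ dominates a $d$-dimensional $W$, so assume that it does not. Then, if $y$ is an lc center of $(Y',\Delta_{Y'})$, it lies over $Z_{d-1}$.

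If two components of $T$ meet at $y$, then $y$ is an lc center, $T$ has a node there and $Q$ is invertible. By (\ref{ext.lem}.2), $\psi$ vanishes at $y$ on both branches, so it is regular.

Otherwise $(Y',T)$ is plt at $y$, and we use the notation of (\ref{diff.say}). Let $\beta\in\frac1k\z$ be the coefficient of $y$ in $B|_T$. The chart $\A^2/\mu_k$ shows that $\psi$ is a section of $Q$ at $y$ iff $\ord_yu+\beta\geq0$. By (\ref{ext.lem}.2),
$$
\ord_yu+\beta\geq-\tfrac1k\textstyle\sum e_i\{ma_i\}.
$$
This is enough if $\sum e_i\{ma_i\}<1$. The only other possibility is that $\sum e_i=2$ and $a_i=\{ma_i\}=\frac12$ for the divisors involved. Then the right side is $-\frac1k$, and $y$ is an lc center, so the inequality is strict. The claim follows.

Lift $\psi$ to $s\in H^0(X,L)$ using (\ref{ext.lem}.1), and let $W$ be a component of $Z_d$. If $W\not\subset\supp\{m\Delta\}$, then a component of $T$ dominates $W$, hence $s=\phi$ over $W$. If $W\subset\supp\{m\Delta\}$, then both $s$ and $s_W$ vanish over $W$ by (\ref{eigen.say}.1). \qed

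\medskip

Now let $(X,\Delta)$ be an slc pair over $\C$ with rational coefficients $\geq\frac12$. Let $\nu:(\bar X,\bar\Delta)\to(X,\Delta)$ be the normalization, where $\bar\Delta$ includes the conductor. We call a point of $X$ special if one of its preimages is. Put $L:=\omega_X^{[m]}(\rdown{m\Delta})$ and $\bar L:=\nu_*\omega_{\bar X}^{[m]}(\rdown{m\bar\Delta})$.

\begin{prop}\label{glue.prop}
Let $\dim X\geq3$ and let $x\in X$ be a closed point.
\begin{enumerate}
\item If $x$ is special, then so are all of its preimages.
\item If $x$ is special, or is not an lc center, then $H^2_x(L)\to H^2_x(\bar L)$ is injective.
\end{enumerate}
\end{prop}

Proof. Let $(C,\Delta_C)$ be the normalization of the conductor with its different, and $\tau$ its gluing involution. We have two maps $\rho_1$ and $\rho_2=\rho_1\tau$ from $C$ to $\bar X$. The fibers of $\nu$ are the classes of the equivalence relation generated by $\rho_1(c)\sim\rho_2(c)$, and $\tau$ preserves $\Delta_C$; see \cite[Chap.5]{singbook}. So, if $x$ is special, Lemma~\ref{adj.lem} shows that all points of $\bar X$ and of $C$ over $x$ are special. This proves (1).

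We count the components of $C$ among its lc centers. By \cite[4.42]{singbook}, each $\rho_i$ maps lc centers to lc centers, and the preimage of an lc center is a union of lc centers. Let $Z_d\subset X$ be the union of the lc centers of dimension $\leq d$. It follows that its preimages in $\bar X$ and in $C$ are again the unions of the lc centers of dimension $\leq d$.

Choose $K_X$ so that it contains no component of the conductor. Shrink $X$ so that it is affine, $Z_0\subset\{x\}$ and $rm(K_X+\Delta)=\operatorname{div}(h)$. As in (\ref{eigen.say}), $h$ defines covers $\tilde X\to\bar X$ and $\tilde C\to C$. The $\rho_i$ lift to equivariant maps $\tilde\rho_i:\tilde C\to\tilde X$. Let $L_C$ be the sheaf of eigenfunctions of $\tilde C$, pushed forward to $X$, and $\delta:=\tilde\rho_1^*-\tilde\rho_2^*$. The sequence
$$
0\to L\to\bar L\stackrel{\delta}{\to}L_C
$$
is exact, since this holds in codimension 1 and both $L$ and $\ker\delta$ are $S_2$.

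Set $U:=X\setminus\{x\}$. An element of the kernel of $H^1(U,L)\to H^1(U,\bar L)$ comes from some $\gamma\in H^0(U,\delta\bar L)$. As $\dim C\geq2$, $\gamma$ is a regular eigenfunction on all of $\tilde C$. We have to show that $\gamma\in\delta H^0(X,\bar L)$.

We prove by induction on $d$ that, after subtracting an element of $\delta H^0(X,\bar L)$, the function $\gamma$ vanishes over $Z_d$. For $d=\dim X-1$ this is what we want. For $d=0$, either $Z_0$ is empty or (\ref{eigen.say}.1) applies to $C$.

Let $d\geq1$ and assume that $\gamma$ vanishes over $Z_{d-1}$. Let $W\subset X$ be an lc center of dimension $d$ and $K$ an algebraic closure of $\C(W)$. Let $I$ and $J$ be the finite sets of $K$-points of $\tilde X$ and of $\tilde C$ that lie over $\spec K\to X$. The group $\operatorname{Gal}(K/\C(W))\times\mu_r$ acts on them through a finite quotient, and $\delta$ induces an equivariant map $\delta:\q^I\to\q^J$. By Maschke's theorem there is an equivariant map
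$$
\sigma:\q^J\to\q^I\quad\text{such that}\quad\delta\sigma\delta=\delta.
$$
Set $\phi_W:=\sigma(\gamma|_J)\in K^I$. By equivariance, this is a rational eigenfunction on the preimage of $W$ in $\tilde X$. The generic point of $W$ lies in $U$, so $\gamma|_J$ is in the image of $\delta$. Hence $\delta\phi_W=\gamma|_J$.

Let $R$ be the integral closure of $\o(W)$ in $K$, and $\mathfrak a\subset R$ the radical of the ideal generated by the ideal of $Z_{d-1}$. The values of $\gamma$ on $J$ lie in $\mathfrak a$. The values of $\phi_W$ are $\q$-linear combinations of them, so they lie in $\mathfrak a$ too. In other words, $\phi_W$ is regular on the normalization and vanishes over $Z_{d-1}$.

By Lemma~\ref{ext.lem} there is an $s\in H^0(X,\bar L)$ that vanishes over $Z_{d-1}$ and restricts to $\phi_W$ for every $W$. Then $\gamma-\delta s$ vanishes over $Z_{d-1}$ and over the generic point of every $W$. Each component of the preimage of $Z_d$ in $\tilde C$ dominates an lc center of $C$, hence an lc center of $X$. So $\gamma-\delta s$ vanishes over $Z_d$. \qed

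\begin{say}[Proof of Proposition~\ref{depth.prop}]
Make the reductions (\ref{red.say}). Let $X^+:=\spec_X(\o_X\oplus\o_X(-D))$ be two copies of $X$ glued along $D$, and $\Delta^+$ the preimage of $\Delta-D$. Then $(X^+,\Delta^+)$ is slc, and its normalization consists of two copies of $(\bar X,\bar\Delta)$. Our sheaf is a direct summand of the push-forward of $\omega_{X^+}^{[m]}(\rdown{m\Delta^+})$. So we may assume that $D=0$. Since $L$ is $S_2$, we need to show that $H^2_x(L)=0$.

In case (1) the point $x$ is special. Thus (1) and (3) follow from Propositions~\ref{normal.prop} and~\ref{glue.prop}.

In case (2) we may assume, by (1), that $\{m\Delta\}\leq\Delta$ near $x$. We can then use \cite{locKV}, see also \cite[7.20]{singbook}: if $x$ is not an lc center and $B\sim_\q-\Delta'$ with $0\leq\Delta'\leq\Delta$, then $\depth_x\o_X(B)\geq\min\{3,\operatorname{codim}_Xx\}$. \qed
\end{say}

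\section{Proof of Theorems~\ref{main.thm} and~\ref{half.thm}}\label{sec.def}

At an lc center $H^2_x(L)$ can be nonzero. The next result handles such points. Claim~\ref{hodge.prop}.1 in its proof is a variant of the injectivity theorems of \cite{KS, MSS}.

\begin{prop}\label{hodge.prop}
Let $X'$ be an affine $\C$-scheme of finite type and pure dimension $n\geq3$. Let $V'\subset U\subset X'$ be open sets such that $X'\setminus U$ is finite and $X'\setminus V'$ has codimension $\geq2$. Assume that $V:=V'_{\rm red}$ has smooth components and only double normal crossings, and let $j:V\to X'$ be the inclusion.

Let $\alpha\in H^1(U,j_*\o_V)$, and let $\Omega\in H^0(V,\omega_V)$ have at most a simple pole along every divisor over $X'_{\rm red}$. If $\alpha\Omega\in H^1(V,\omega_V)$ maps to $0$ in $H^1(V',\omega_{V'})$ under the trace map, then $\alpha\Omega=0$.
\end{prop}

Proof. Removing a subset of codimension $\geq2$ is injective on $H^1$ of an $S_2$ sheaf, so we are free to do this to $V$.

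Let $X^c$ be a projective closure of $X'$. A general $(n+1)$-dimensional complete intersection of high degree through $X^c_{\rm red}$ is smooth along $V$, outside a subset of codimension 2 in $V$. After removing this subset, $V$ is an snc divisor in a smooth open part of the complete intersection. By \cite{Sza} there is a log resolution that does not change this open part and turns its complement into a divisor. Taking the closure of $V$, we get a projective snc pair $(Y,E)$, with $E$ a reduced Cartier divisor, and a morphism $g:Y\to X^c$ such that $g^{-1}(V)=Y\setminus E\cong V$. Every stratum of $Y$ meets $V$.

Let $\mathcal I\subset\o_{X^c}$ be the ideal of $X^c\setminus V'$ and $\mathcal K:=R\mathcal Hom(\mathcal I,\omega^\bullet_{X^c})[-n]$. The dual of $\mathcal I\to Rg_*\o_Y(-E)$ is a map $Rg_*\omega_Y(E)\to\mathcal K$.

\medskip
{\it Claim \ref{hodge.prop}.1.} This map is injective on cohomology sheaves.
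\medskip

The map $H^i_c(V,\C)\to H^i(Y,\o_Y(-E))$ is onto by mixed Hodge theory; see \cite[Sec.6.1]{singbook}. By GAGA it factors through $H^i(X^c,\mathcal I)$. Let $H$ be sufficiently ample, and apply the same argument to the double cover defined by a general section of $2H$. The anti-invariant parts show that
$$
H^i\bigl(X^c,\mathcal I(-H)\bigr)\to H^i\bigl(Y,\o_Y(-E-g^*H)\bigr)
$$
is onto for every $i$. By duality and Serre vanishing, $R^ig_*\omega_Y(E)\to\mathcal H^i(\mathcal K)$ is injective on global sections after twisting by $H$. This proves the claim.

From now on we work over $X'$, where we have maps
$$
j_*\o_V\to Rg_*\o_Y\stackrel{\Omega}{\to}Rg_*\omega_Y(E)\to\mathcal K.
\eqno{(\ref{hodge.prop}.2)}
$$
If the $Y_i$ are the components of $Y$, there is an exact sequence
$$
0\to\textstyle\bigoplus_i\omega_{Y_i}\to\omega_Y\to\bigoplus_{i<l}\omega_{Y_i\cap Y_l}\to0.
$$
Since $g$ is birational on every stratum and $n\geq3$, Grauert--Riemenschneider vanishing gives $R^{n-2}g_*\omega_Y=0$. By local duality $H^2_{X'\setminus U}(Rg_*\o_Y)=0$. So the image of $\alpha$ extends to a class $\beta\in H^1(X',Rg_*\o_Y)$.

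The composite (\ref{hodge.prop}.2) factors through $\mathcal H^0(\mathcal K)=\mathcal Hom(\mathcal I,\omega_{X'})$, which is an $S_2$ extension of $\omega_{V'}$. By our assumption, $\alpha$ maps to 0 in $H^1(U,\mathcal H^0(\mathcal K))$, hence also in $H^1(U,\mathcal K)$. Local duality gives $H^1_{X'\setminus U}(\mathcal K)=0$, so $\beta$ maps to 0 in $H^1(X',\mathcal K)$. As $X'$ is affine, the claim implies that $\beta\Omega=0$. Now restrict to $V$. \qed

\begin{say}[Proof of Theorems~\ref{main.thm} and~\ref{half.thm}.1]
By Lemma~\ref{artin.lem} we may assume that $S=\spec A$ is Artin local. Let $\varepsilon\in A$ generate an ideal of length 1. Write $F_A$, $F_{A/\varepsilon}$ and $F_0$ for our sheaves over $A$, over $A/(\varepsilon)$ and on the fiber $X_0$. It is enough to show that $F_A\to F_{A/\varepsilon}$ is onto.

If not, let $x$ be a generic point of the support of the cokernel. Then $x\notin U$, so it has codimension $\geq3$. By (\ref{red.say}) we may assume that $x$ is closed, the residue field is $\C$ and the $a_i$ are rational. We may also assume that $X$ is affine and that
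$$
0\to F_0\stackrel{\varepsilon}{\to}F_A\to F_{A/\varepsilon}\to0
$$
is exact on $X\setminus\{x\}$. A section that does not lift gives a class
$$
0\neq\alpha\in H^1(X\setminus\{x\},F_0)=H^2_x(F_0)
$$
such that $\varepsilon\alpha=0$ in $H^1(X\setminus\{x\},F_A)$. In the situation of (\ref{half.thm}.1) this already contradicts (\ref{depth.prop}.3). In the situation of Theorem~\ref{main.thm}, (\ref{depth.prop}.1) lets us shrink $X$ so that
$$
\{ma_i\}\leq a_i\quad\text{for every $i$.}
\eqno{(*)}
$$

Choose a large open set $V\not\ni x$ as in (\ref{fam.defn}), such that $\supp\Delta_0$ is smooth on $V_0$. Choose an even $r$ such that $r\Delta$ is integral and, after shrinking $X$, $\omega^r_{V/S}(r\Delta)$ has a generator $\theta$. Using $\theta$ and the natural inclusions,
$$
\mathcal R:=\Bigl(\bigoplus_{l\in\z/r}\omega_{V/S}^{l}(\rdown{l\Delta})\Bigr)\otimes\bigotimes_{i:\,a_i=1}\bigl(\o_V\oplus\o_V(-D_i)\bigr)
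$$
is an $\o_V$-algebra. It defines a finite, flat cover $V'\to V$. The fiber $V'_0$ is \'etale over $V_0\setminus\supp\Delta_0$ and smooth over the components of $\Delta_0$ with coefficient $<1$. Over $\rdown{\Delta_0}$ it has the local form $u^2=v^2$. So it has only double normal crossings.

The summand of $\mathcal R$ of degree $(1;1,\dots,1)$ is $\omega_{V/S}$. The projection onto it is a section
$$
\Omega\in\operatorname{Hom}(\mathcal R,\omega_{V/S})=H^0(V',\omega_{V'/S}).
$$
At the generic points of $V'_0$, its restriction $\Omega_0$ is a nonzero constant times an $r$th root of the pull-back of $\theta$. Since $(X_0,\Delta_0)$ is slc, $\Omega_0$ has at most a simple pole along any divisor with center over $X_0$.

The sheaf $F|_V$ is one of the summands of $\mathcal R$. By $(*)$ we have
$$
\rdown{ma_i}+\rdown{(1-m)a_i}=\rdown{a_i-\{ma_i\}}=\rdown{a_i}.
$$
So $F|_V$ and the summand of complementary degree are paired perfectly into $\omega_{V/S}$. That is, multiplication by $\Omega$ maps $F|_V$ isomorphically onto a direct summand of $\mathcal Hom(\mathcal R,\omega_{V/S})$. Since $F_0$ is $S_2$, the restriction of $\alpha$ to $V_0$ is nonzero. Therefore
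$$
\alpha\Omega_0\neq0\ \text{ in }H^1(V'_0,\omega_{V'_0}),\qquad
\varepsilon\alpha\Omega_0=0\ \text{ in }H^1(V',\omega_{V'/S}).
$$
Both statements persist on the \'etale double cover of \cite[5.23]{singbook}, so we may assume that the components of $V'_0$ are smooth.

Finally, $\omega_{V'}=\omega_{V'/S}\otimes_A\operatorname{Hom}_\C(A,\C)$. Choose a linear form $\lambda$ on $A$ with $\lambda(\varepsilon)=1$. Then the composite
$$
\omega_{V'_0}\stackrel{\varepsilon}{\to}\omega_{V'/S}\stackrel{\lambda}{\to}\omega_{V'}
$$
is the trace map, so the trace kills $\alpha\Omega_0$. By Zariski's main theorem, $V'$ is a dense open subscheme of a finite $X$-scheme $X'$. This contradicts Proposition~\ref{hodge.prop}. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{half.thm}.2]
The assertion is local and is preserved by pull-back. Spreading out, we may thus assume that $S$ is of finite type over $\q$. By the valuative criterion \cite[Prop.16]{lpg1}, it is enough to prove it after every base change to the spectrum of a DVR. Such a morphism lifts to a resolution of the closure of its image, so we may assume that $S$ is smooth.

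Let $H\subset S$ be a smooth divisor. Then $(X,X_H+\Delta)$ is slc by inversion of adjunction \cite[4.54]{modbook}. So no point of $X_H$ is a log center of $(X,\Delta)$. By (\ref{depth.prop}.3), $F|_{X_H}$ is $S_2$, hence it is the corresponding sheaf of $X_H\to H$. Repeating this, we see that local parameters at any $s\in S$ form an $F$-regular sequence and that $F|_{X_s}$ is torsion free and $S_2$. Thus $F$ is flat and commutes with base change. \qed
\end{say}

\section{Examples}\label{sec.ex}

The first example proves Theorem~\ref{sharp.thm}.

\begin{exmp}\label{main.exmp}
Let $a\in(0,1)\setminus\Lambda$. If $a\in\{\frac13,\frac14,\frac15,\frac25,\frac35\}$, set $(p,q,e):=(1,1,3)$. Otherwise $a$ is irrational or has denominator $\geq6$, and we set $(p,q,e):=(3,2,6)$. Put $\rho:=p+q=e-1$. In both cases
$$
a<\rho/e\leq\{ma\}
$$
for infinitely many $m>0$. Fix such an $m$, and note that $\rdown{ema}=e\rdown{ma}+\rho$.

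Choose distinct primes $l_1,l_2$ that do not divide $m$. Let $k\gg1$ be a multiple of $l_1l_2$ such that $k\equiv-\rdown{ema}\bmod m$. Write $k=i\rho-sp$ with $1\leq s\leq\rho$, and set
$$
N:=\frac{(m-1)k-\rdown{ema}}{m}\in\z,\qquad b:=\frac{N+ea}{k}.
$$
Then $mb=m-1+\{ema\}/k$, so $\rdown{mb}=m-1$ and $1-\frac1m\leq b<1$.

Grade $R:=\C[x,y,z,w_1,w_2,\dots]$ by $\deg(x,y,z)=(-p,-q,\rho)$ and $\deg w_j\in\{l_1,l_2\}$. We take at least three $w_j$ of each degree, with $\sum\deg w_j=N$. Let $X_0:=\spec R_0$, and let $D_1,D_2\subset X_0$ be defined by
$$
g_1:=x^{e/p}+y^{e/q},\qquad g_2:=x^sz^i+\textstyle\sum_jw_j^{k/\deg w_j}.
$$
Let $T\subset\spec R$ be the open set where $(x,y)\neq(0,0)$ and some $w_j$ of each degree is nonzero. The $\mathbb G_m$-action on $T$ is free, and $V_0:=T/\mathbb G_m$ is a smooth open subset of $X_0$ whose complement has codimension $\geq3$. If $\o(d)$ denotes the sheaf of functions of degree $d$, then
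$$
\omega_{V_0}\cong\o(-N),\qquad\o(D_1)\cong\o(-e),\qquad\o(D_2)\cong\o(k).
\eqno{(\ref{main.exmp}.1)}
$$
For $\Delta:=aD_1+bD_2$ our choices give
$$
K_{X_0}+\Delta\sim_{\R}0\quad\text{and}\quad\omega_{X_0}^{[m]}(\rdown{m\Delta})\cong\o(\rho).
\eqno{(\ref{main.exmp}.2)}
$$

\medskip
{\it Claim \ref{main.exmp}.3.} The pair $(X_0,\Delta)$ is klt.
\medskip

Proof. The quotient of $\{(x,y)\neq(0,0)\}$ by $\mathbb G_m$ is a small modification of $X_0$. On this open set the stabilizers are finite, and trivial in codimension 1. So it is enough to show that $a(g_1=0)+b(g_2=0)$ is klt there.

The lc threshold of a sum of functions in separate variables is the sum of the thresholds, capped at 1 \cite[8.21]{pairs}. So the threshold of $g_2$ is at least $\min\{1,\frac Nk+\frac1i\}$. This exceeds $b$, because $ea<\rho$ implies $eai<i\rho-sp=k$ for $k\gg1$. The divisor $(g_1=0)$ is smooth, and $x\neq0$ along it. There we can use $x^{s/i}z$ as a coordinate, and the pair becomes a product of two klt pairs. \qed
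\medskip

Next we deform $T$ over $S=\spec\C[\varepsilon]/(\varepsilon^2)$. Take the trivial deformations of the charts $(x\neq0)$ and $(y\neq0)$ and glue them by
$$
z\mapsto z+\frac{\varepsilon}{xy}.
$$
This preserves the grading and the standard volume form. The quotient is a deformation $V$ of $V_0$ that carries line bundles $\o(d)$, and $\omega_{V/S}\cong\o(-N)$. The obstruction to lifting $u\in R_d$ is the class of $(\partial u/\partial z)/(xy)$ in $R_{xy}/(R_x+R_y)$. Hence
$$
u\ \text{lifts to}\ V\quad\Longleftrightarrow\quad\partial u/\partial z\in(x,y).
\eqno{(\ref{main.exmp}.4)}
$$
The ring $R/(x,y)$ is zero in negative degrees and in degree 1. So all of $R_d$ lifts if $d<\rho$ or $d=e$.

The case $d=0$ shows that $X:=\spec H^0(V,\o_V)$ is a flat deformation of $X_0$ that contains $V$. By (\ref{main.exmp}.4) both $g_1$ and $g_2$ lift. The lifts define relative divisors, again denoted by $D_1$ and $D_2$, for which (\ref{main.exmp}.1--2) hold over $S$. Thus $(X,\Delta)\to S$ is locally stable. The cases $d=e$, $-k$ and $e-k$ show that $D_1$, $D_2$ and $D_1+D_2$ are flat with reduced fibers.

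On the other hand, $z\in R_\rho$ does not lift. By (\ref{main.exmp}.2), $\omega_{X/S}^{[m]}(\rdown{m\Delta})$ does not commute with base change. This proves Theorem~\ref{sharp.thm}. \qed

\medskip
The cocycle $1/(xy)$ also gives a nonzero class in $H^1(X_0\setminus\{0\},\o(\rho))$, where $0$ is the vertex. So $\omega_{X_0}^{[m]}(\rdown{m\Delta})$ has depth 2 at a klt point, and $\Lambda$ can not be enlarged in (\ref{depth.prop}.2) either. Any non-standard $a\in(\frac23,\frac56)$ gives a negative answer to \cite[Ques.9]{lpg1}.
\end{exmp}

These examples have large dimension, and we do not determine the best coefficient set in a fixed dimension. However, the bound $\frac12$ fails already for threefolds.

\begin{exmp}
Take $\deg(x,y,z,w)=(-1,-1,2,1)$ and
$$
g_1=x^3+y^3,\qquad g_2=xz^3+w^5,\qquad\Delta=\tfrac59D_1+\tfrac8{15}D_2.
$$
Then $X_0$ is an isolated threefold singularity and $K_{X_0}+\Delta\sim_\q0$. The pair is lc since $\frac13+\frac15=\frac8{15}$. Applied to $X_0\setminus\{0\}$, the gluing above gives a locally stable first order deformation. Here $\omega_{X/S}^{[30]}(\rdown{30\Delta})\cong\o(2)$ is invertible away from the vertex, and the section $z$ on the fiber does not lift.
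\end{exmp}

\end{document}
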